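# A short proof of Powell's theorem on the second order algebraic knot concordance group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell constructed a group $\mathcal{AC}_2$ of chain complexes which receives the knot concordance group modulo $(1.5)$-solvable knots and determines the obstructions of Levine and of Cochran–Orr–Teichner. We give a short proof of his theorem. It uses neither the Higson–Kasparov theorem nor any computation of $\rho$-invariants. It also shows that the map from the knot concordance group to $\mathcal{AC}_2$ has cokernel of infinite rank.

## 1. Introduction

Let $\mathcal C$ be the topological knot concordance group, $\mathcal F_{(1.5)}$ the subgroup of $(1.5)$-solvable knots [COT], and $\mathcal{AC}_1$ Levine's algebraic concordance group. The following is the main result of Powell's monograph [P1], published in shortened form as [P2, Theorem 1.1 and Corollary 1.3]. All definitions are recalled below.

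**Theorem A (Powell).**

1. Algebraic knots form an abelian monoid $\mathcal P$, which receives a homomorphism from the monoid of knots. Their concordance classes form a group $\mathcal{AC}_2$.
2. There is an induced homomorphism $\mathcal C/\mathcal F_{(1.5)}\to\mathcal{AC}_2$.
3. Levine's surjection $\mathcal C\to\mathcal{AC}_1$ factors through a homomorphism $\mathcal{AC}_2\to\mathcal{AC}_1$.
4. The Cochran–Orr–Teichner obstruction map $\mathcal C/\mathcal F_{(1.5)}\to\mathcal{COT}$ factors through a map of pointed sets $\mathcal{AC}_2\to\mathcal{COT}$.
5. The metabelian von Neumann $\rho$-invariants have a purely algebraic definition. For an algebraic knot that is zero in $\mathcal{AC}_2$, they vanish on a metabolizer of the rational Blanchfield form.
6. The kernel of $\mathcal{AC}_2\to\mathcal{AC}_1$ contains $\mathbb Z^\infty\oplus(\mathbb Z/2)^\infty$.

The 67-page paper [P2] is the shortest proof I know. The present proof simplifies it in four places.

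* **The group.** Powell checks the axioms with explicit chain equivalences of triads and with diagram chases for a consistency condition. Here the axioms come from gluing and from homeomorphisms of planar surfaces. A change of rings makes consistency automatic (Lemma 2).
* **Surgery.** Powell forms a Thom complex, does surgery, thickens the result, and quotes the invariance of the boundary. We modify the Poincaré pair by one formula that leaves its boundary untouched (Lemma 3).
* **The $\rho$-invariants.** Powell's definition rests on the Baum–Connes conjecture for amenable groups [HK]. We replace this by an identity between two Fredholm determinants (Lemma 6).
* **The kernel.** Powell uses $\rho$-invariants together with computations such as those of [COT2]. We use only Blanchfield forms (§7).

The last argument gives a further result, which appears to be new. Powell asked how close his homomorphism is to a rational isomorphism, and asked for elements of its cokernel [P2, Question 1.2].

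**Theorem B.** The cokernel of $\mathcal C/\mathcal F_{(1.5)}\to\mathcal{AC}_2$ has infinite rank.

The definitions and the idea of proving (2) by algebraic surgery are Powell's. Lemma 3 is a direct form of Ranicki's surgery [R1]. The use of planar surfaces is familiar from topological field theory. Lemma 5 is the classical duality argument, as in [COT, Theorems 3.6 and 4.4]. Lemma 6 adapts the rotation number method of gap labelling [J, E]; see [DEF] for gap labels of automorphisms of compact abelian groups.

## 2. Background and definitions

### Standard facts

Chain complexes are nonnegative, projective, and equivalent to finite complexes of finitely generated projectives. For a ring map $R\to S$, write $C_S=S\otimes_RC$. Let $\tau$ be the transposition of $C\otimes_RC$, with the Koszul sign.

An $n$-dimensional *Poincaré pair* is a degreewise split inclusion $N\subset V$ with chains $\Theta_s\in(V\otimes_RV)_{n+s}$, for $s\ge0$, such that
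$$\theta_s:=d\Theta_s-(1+(-1)^s\tau)\Theta_{s-1}\in N\otimes_RN\qquad(\Theta_{-1}=0),\tag{$*$}$$
and such that $g\mapsto(g\otimes1)\Theta_0$ induces isomorphisms $H^{n-*}(V/N)\cong H_*(V)$. Its boundary is $N$ with the structure $((-1)^s\theta_s)$. If $N=0$, it is a *Poincaré complex*. Negating the structure gives $-V$. Up to mapping cylinders and sign conventions, these are Ranicki's symmetric Poincaré pairs.

Put
$$\Lambda=\mathbb Z[t^{\pm1}],\qquad E=\mathbb Q(t)/\mathbb Q[t^{\pm1}],\qquad \Gamma=\langle t\rangle\ltimes E.$$
We use the following facts, all of which predate [P1].

**(F1)** A compact oriented manifold with a map to $BG$ determines a Poincaré pair over $\mathbb ZG$. Poincaré pairs admit change of rings, cylinders, and gluing along a common part of the boundary, compatibly with these operations on manifolds. To glue, one takes the pushout and adds the structures [R1; R2, §1.7].

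**(F2)** If $\frac12\in R$, every 4-dimensional Poincaré complex over $R$ is cobordant to a nonsingular Hermitian form on a finitely generated projective module [R1, I, Propositions 3.3 and 4.3].

**(F3)** The ring $\mathbb Q\Gamma$ has a skew field of fractions $\mathcal K$. If $C$ is a complex over $\mathbb Q\Gamma$ and $C_{\mathbb Q}$ is acyclic, then $C_{\mathcal K}$ is acyclic [COT, Propositions 2.5 and 2.10]. (This is stated there for free complexes. Adding elementary complexes makes a projective complex free.)

**(F4)** There is a homomorphism $\sigma^{(2)}$ from the Witt group of $\mathcal K$ to $\mathbb R$. On a Hermitian matrix over $\mathbb Q\Gamma$, it is the von Neumann trace of the positive spectral projection minus that of the negative one [COT, §5].

**(F5)** The group $\mathcal{AC}_1$ is the Witt group of nonsingular Hermitian $\mathbb Q(t)/\Lambda$-valued forms on Alexander modules. A form with a *metabolizer*, meaning a submodule $P=P^\perp$, represents zero. The Blanchfield form gives a surjection $\mathcal C\to\mathcal{AC}_1$, which is injective on some subgroup $\mathbb Z^\infty\oplus(\mathbb Z/2)^\infty$ [FM, L, K].

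Here a $\Lambda$-module $H$ is of *type K* if it is finitely generated and $t-1$ acts invertibly. It is an *Alexander module* if, in addition, it is $\mathbb Z$-torsion-free and $\overline H\cong\operatorname{Ext}^1_\Lambda(H,\Lambda)$.

### Algebraic knots

For a $\Lambda$-module $H$, put $R_H=\mathbb Z[\langle t\rangle\ltimes H]$. For a complex $C$ over $R_H$, put
$$A(C)=H_1(C_\Lambda).$$
A module map $H\to L$ induces a ring map $R_H\to R_L$, along which we can *push forward* $C$. This does not change $C_\Lambda$, so it changes neither $A(C)$ nor $C_{\mathbb Z}$.

A manifold $S^1\times F$ defines a Poincaré pair over every $R_H$, by projecting to $S^1$ and sending the generator to $t$. In particular we have the meridian, torus and solid torus
$$D=S^1\times\mathrm{pt}\ \subset\ T=S^1\times S^1\ \subset\ U=S^1\times B^2.$$
A complex $C\supset D$ is a *homology circle* if $(C/D)_{\mathbb Z}$ is acyclic.

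An **algebraic knot** $(H,Y,\xi)$ consists of an Alexander module $H$, a 3-dimensional Poincaré pair $Y$ over $R_H$ which has boundary $T$ and is a homology circle, and an isomorphism $\xi:H\to A(Y)$. We usually just write $Y$. The set $\mathcal P$ consists of algebraic knots up to isomorphism of $H$ and homotopy equivalence of $Y$ rel $T$, respecting $\xi$.

Let $\Sigma$ be a disc with two holes. The **sum** $Y\#Y'$ is formed by pushing forward to $H\oplus H'$ and gluing $Y$ and $Y'$ to the inner boundary tori of $S^1\times\Sigma$. Its map $\xi$ is induced by those of the summands.

A **concordance** from $(H,Y,\xi)$ to $(H',Y',\xi')$ consists of:

* a module $L$ of type K, with maps $i:H\to L$ and $i':H'\to L$;
* a 4-dimensional Poincaré pair $V$ over $R_L$ which is a homology circle and has boundary $i_*Y\cup_T-i'_*Y'$;
* an isomorphism $\xi_V:L\to A(V)$ such that $\xi_Vi$ and $\xi_Vi'$ are $\xi$ and $\xi'$ followed by the maps induced by inclusion.

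These are Definitions 6.4, 6.6 and 8.3 of [P1] in different notation. Powell cuts $T$ into two annuli and calls $Y$ a triad. By his definition, this means a Poincaré pair bounded by their union. The homotopy he requires between the annuli already exists in $T$. His parameters $g_1,l_a$ become $t,1$ after changing lifts of cells. His sum glues along an annulus, which is our sum because $\Sigma$ is two collars joined along an arc. As in his formulas, the boundary stays identified with its model; see Remark 2 in §7.

## 3. The group

**Lemma 1.** Let $C$ be a homology circle over $R_H$.

(a) $A(C)=A(C/D)$, and this module is of type K.

(b) If $T\subset C$, the longitude is zero in $A(C)$, and $A(C\cup_TU)=A(C)$.

(c) After pushing forward along any map $H\to E$, the complex $C$ is $\mathcal K$-acyclic. So is $C\cup_TU$ in case (b). Both are also $\mathbb Q(t)$-acyclic.

*Proof.* (a) We have $H_1(D_\Lambda)=0$. The group $H_0(D_\Lambda)=\mathbb Z$ injects into $H_0(C_\Lambda)$, since it maps isomorphically to $H_0(C_{\mathbb Z})$. So $A(C)=A(C/D)$. This is finitely generated because $\Lambda$ is Noetherian. The coefficient sequence $0\to\Lambda\xrightarrow{t-1}\Lambda\to\mathbb Z\to0$ shows that $t-1$ acts invertibly.

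(b) The only homology of $(U/T)_\Lambda$ is $\Lambda/(t-1)$, in degree 2, and its boundary is the longitude. By (a), every map $\Lambda/(t-1)\to A(C)$ is zero.

(c) Every $S^1\times F$ becomes acyclic when $t-1$ is inverted, and (F3) applies to $C/D$. For the last statement use the zero map $H\to E$. ∎

**Lemma 2.** Suppose we have the data of a concordance, except that $L$ is an arbitrary module and $\xi_V$ is only a homomorphism. Then there is a concordance.

*Proof.* Push $V$ forward along $\xi_V$. It is now defined over $R_{A(V)}$, and $A(V)$ has not changed. Take the identity as the new $\xi_V$, and apply Lemma 1(a). ∎

**Proof of A(1).** The complex of $Y\#Y'$ is equivalent to $Y\cup_DY'$, so
$$(Y\#Y')/D\simeq Y/D\oplus Y'/D.$$
By Lemma 1(a), the sum is an algebraic knot.

The holes of a disc can be permuted by a homeomorphism respecting the boundary parametrizations, so the sum is commutative. Both bracketings of a triple sum use a disc with three holes, so it is associative. Filling one hole of $\Sigma$ leaves a collar, so $U$, with $H=0$, is an identity.

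Cylinders show that equivalent algebraic knots are concordant. Negating $V$ shows that concordance is symmetric. For transitivity, take concordances $V_1$ from $Y$ to $Y'$ and $V_2$ from $Y'$ to $Y''$. Push both forward to the pushout $L$ of $L_1\leftarrow H'\to L_2$, and glue along $Y'$. The result $V$ is a homology circle. The maps $L_k\to A(V_k)\to A(V)$ agree on $H'$, so they define $L\to A(V)$. Lemma 2 applies.

Next let $V$ be a concordance from $Y$ to $Y'$, and let $Z$ be an algebraic knot with module $H_Z$. Over $L\oplus H_Z$, glue $V$ to the cylinder on $(S^1\times\Sigma)\cup Z$ along $T\times I$. The result is equivalent to the homology circle $V\cup_DZ$. By Lemma 2, $Y\#Z$ is concordant to $Y'\#Z$. Thus concordance classes form a monoid.

For inverses, let $\overline Y$ be $-Y$ with its boundary reparametrized by a reflection of the second circle. Capping the outer boundary of $\Sigma$ leaves an annulus. So, after pushing forward along the addition map $H\oplus H\to H$,
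$$(Y\#\overline Y)\cup_T-U\simeq Y\cup_T-Y.$$
This bounds the cylinder on $Y$, which is therefore a concordance from $Y\#\overline Y$ to $U$.

Finally, let $X$ be a connected space with fundamental group $\pi$, and suppose a chosen loop generates $H_1(X)\cong\mathbb Z$. The Hurewicz map gives $\pi/\pi''\cong\langle t\rangle\ltimes A(X)$, naturally in $X$ and the loop. In the exterior of a knot $K$, choose the meridian. The longitude lies in $\pi''$, so (F1) gives an algebraic knot $Y_K$. The exterior of a connected sum is obtained by gluing the two exteriors to $S^1\times\Sigma$. Hence $Y_{K\#J}=Y_K\#Y_J$. ∎

## 4. Solvable knots

**Lemma 3.** Let $(V,N,\Theta)$ be a 4-dimensional Poincaré pair. Let $f_1,\dots,f_k$ be 2-cocycles of $V/N$, with Poincaré dual cycles $l_i=(f_i\otimes1)\tau\Theta_0$. Suppose $f_j(l_i)=0$ for all $i,j$. Form $V'$ by adjoining free generators $a_i$ of degree 1 and $b_i$ of degree 3, with
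$$d'a_i=0,\qquad d'x=dx+\sum_if_i(x)a_i\quad(x\in V),\qquad d'b_i=l_i.$$
Then $V'$ is a Poincaré pair with the same boundary as $V$.

*Proof.* The hypotheses say that $d'^2=0$ and that $N$ is a subcomplex. Put $Fx=\sum f_i(x)a_i$, and
$$u_s=(F\otimes1)\Theta_s,\qquad v_s=(F\otimes1)\tau\Theta_s,\qquad w=\sum a_i\otimes b_i.$$
Write $\epsilon=(-1)^s$. Then
$$d'\Theta_s=d\Theta_s+u_s+\tau v_s,\qquad d'v_{s+1}=\epsilon u_s-v_s,\qquad d'w=-v_0.$$
The first and third equations are immediate. For the second, apply $(F\otimes1)\tau$ to $(*)$ with index $s+1$. The map $F\otimes1$ kills $N\otimes N$ and anticommutes with $d$. Also $d'=d$ on $v_{s+1}$, whose second factors have degree at least 3.

Define
$$\Theta'_0=\Theta_0-v_1+(1+\tau)w,\qquad \Theta'_s=\Theta_s-\epsilon v_{s+1}\quad(s\ge1).$$
Then $d'\Theta'_0=d\Theta_0$. For $s\ge1$, using $(1-\tau)(1+\tau)=0$ when $s=1$, we get
$$d'\Theta'_s-d\Theta_s=(\epsilon+\tau)v_s=(1+\epsilon\tau)(\Theta'_{s-1}-\Theta_{s-1}).$$
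So $\Theta'$ satisfies $(*)$ with the same $\theta$.

Filter $V'$ by $\langle a_i\rangle\subset\langle a_i\rangle\oplus V\subset V'$, and give the dual of $V'/N$ the dual filtration. The duality map of $\Theta'_0$ sends $b_i^*$ to $\pm a_i$. It is the old duality map on $(V/N)^*$, and it sends $a_i^*$ to $\pm b_i$ modulo $V$. It is thus a filtered map which is an equivalence on each of the three quotients. So it is an equivalence. ∎

**Proof of A(2).** Let $K$ be $(1.5)$-solvable, with zero surgery $M_K$. By definition, $M_K$ bounds a compact connected oriented 4-manifold $W$ for which inclusion induces $H_1(M_K)\cong H_1(W)$. Moreover, with $L=A(W)$, there are classes
$$l_1,\dots,l_k\in H_2(W;R_L),\qquad m_1,\dots,m_k\in H_2(W;\Lambda)$$
whose images form a basis of $H_2(W;\mathbb Z)$. They satisfy $l_i\cdot l_j=0$ over $R_L$ and $l_i\cdot m_j=\delta_{ij}$ over $\Lambda$.

The boundary of $V=C_*(W;R_L)$ is the pushforward of $Y_K\cup_T-U$. Apply Lemma 3 to cocycles $f_i$ dual to the $l_i$. Put $V''=\langle a_i\rangle\oplus V$. The projection and inclusion
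$$V\leftarrow V''\to V'$$
are the identity on the boundary.

For $S=\Lambda$ or $\mathbb Z$, the classes $m_j$ show that $f=(f_i):H_2(V_S)\to S^k$ is onto. So $H_2(V''_S)=\ker f$, and the projection is a homology isomorphism in all other degrees. Attaching the $b_i$ does not change $H_0$ or $H_1$. Hence $A(V')\cong A(V)=L$, compatibly with the maps from the boundary.

Over $\mathbb Z$, the $l_i$ are a basis of $\ker f$. So attaching the $b_i$ kills $H_2$ and leaves the other groups unchanged. Since $H_3(W)=H^1(W,M_K)=0$ and $H_4(W)=0$, the complex $V'$ is a homology circle. It is a concordance from $Y_K$ to $U$.

Thus the additive map $K\mapsto[Y_K]$ kills every $(1.5)$-solvable knot, and in particular every slice knot. It therefore descends to $\mathcal C/\mathcal F_{(1.5)}$. ∎

## 5. The obstructions of Levine and Cochran–Orr–Teichner

The *zero surgery* of an algebraic knot is the Poincaré complex $N=Y\cup_T-U$. By Lemma 1, $N$ has the integral homology of $S^1\times S^2$, it is $\mathbb Q(t)$-acyclic, and $\xi$ identifies $H$ with $A(N)$.

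Given $x\in H$, choose a $\mathbb Q(t)$-valued 1-cochain $z$ whose coboundary is a $\Lambda$-valued cocycle Poincaré dual to $x$. The Blanchfield form is
$$\mathrm{Bl}(x,y)=z(y)\in\mathbb Q(t)/\Lambda.$$
For a knot this is the usual definition. We also write $\mathrm{Bl}$ for the induced $E$-valued form on $\mathbb QH=\mathbb Q\otimes_{\mathbb Z}H$.

**Lemma 4.** The form $\mathrm{Bl}$ is Hermitian, nonsingular and additive under $\#$. A metabolizer of the rational form meets $H$ in a metabolizer of the integral form.

*Proof.* Let $z,z'$ correspond to $x,y$. Write $\cup$ and $\cup_1$ for evaluation on the first two structure chains of $N$. The cases $s=0,1$ of $(*)$ give
$$z\cup\delta z'=\delta z\cup z'=\overline{z'\cup\delta z}\pm\delta z\cup_1\delta z'.$$
The last term lies in $\Lambda$, so the form is Hermitian.

Its adjoint is the composite
$$\overline H\cong H^2(N;\Lambda)\cong H^1(N;\mathbb Q(t)/\Lambda)\to\operatorname{Hom}(H,\mathbb Q(t)/\Lambda).$$
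By universal coefficients, the cokernel embeds in $\operatorname{Ext}^3_\Lambda(H_0(N_\Lambda),\Lambda)=0$, and the kernel is $\operatorname{Ext}^2_\Lambda(H_0(N_\Lambda),\Lambda)$. This kernel is $\mathbb Z$-torsion, because $\mathbb Q[t^{\pm1}]$ is a PID. It vanishes because $H$ is $\mathbb Z$-torsion-free.

By Nakayama's lemma, $H$ is killed by some $\Delta\in\Lambda$ with $\Delta(1)=1$. So the form takes values in $\Delta^{-1}\Lambda/\Lambda$. By unique factorization, this group injects into $\mathbb Q(t)/\Lambda'$, where $\Lambda'=\mathbb Q[t^{\pm1},(t-1)^{-1}]$. Hence integral and rational orthogonality agree, which proves the last assertion. It also follows that additivity can be checked over $\Lambda'$. There all the pieces $S^1\times F$ are acyclic, so gluing is direct sum. ∎

Let $V$ be a concordance from $Y$ to $Y'$. Gluing $U\times I$ to it gives a cobordism $X$ from $N$ to $N'$. By Lemma 1, $X$ is $\mathbb Q(t)$-acyclic and $A(X)=L$. It is a $\mathbb Z$-homology cobordism, since $X/N\simeq V/Y$ and $X/N'\simeq V/Y'$. Put
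$$P=\{(p,q)\in\mathbb QH\oplus\mathbb QH' : ip=i'q\}.$$

**Lemma 5.** $P$ is a metabolizer of $\mathrm{Bl}\oplus-\mathrm{Bl}'$. For each $(p,q)\in P$ there is a module map $\lambda:\mathbb QL\to E$ with $\lambda i=\mathrm{Bl}(p,\cdot)$ and $\lambda i'=\mathrm{Bl}'(q,\cdot)$.

*Proof.* Work over $\mathbb Q[t^{\pm1}]$, where $E$ is injective. For a $\mathbb Q(t)$-acyclic complex $C$, the Bockstein gives a natural isomorphism $H^2(C)\cong\operatorname{Hom}(H_1(C),E)$. Under this isomorphism, duality on $\partial X=N\oplus-N'$ sends $(p,-q)$ to $(\mathrm{Bl}(p,\cdot),\mathrm{Bl}'(q,\cdot))$.

Duality also carries the kernel of $H_1(\partial X)\to H_1(X)$ onto the image of $H^2(X)\to H^2(\partial X)$. So $(p,q)\in P$ if and only if $\lambda$ exists. Since $E$ is injective, $\lambda$ exists if and only if $\mathrm{Bl}(p,x)=\mathrm{Bl}'(q,y)$ whenever $ix=i'y$. That condition says $(p,q)\in P^\perp$. ∎

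**Proof of A(3).** By Lemmas 4 and 5, $Y\mapsto\mathrm{Bl}$ defines a homomorphism $\mathcal{AC}_2\to\mathcal{AC}_1$. On knots it is the surjection of (F5). ∎

We now recall the pointed set $\mathcal{COT}$ [P1, Definition 7.13]. An element is represented by a rational Blanchfield form $(\mathbb QH,\mathrm{Bl})$ and a family $(N_p)_{p\in\mathbb QH}$ of $\mathcal K$-acyclic 3-dimensional Poincaré complexes over $\mathbb Q\Gamma$. These have the rational homology of $S^1\times S^2$. They have a common reduction to $\mathbb Q[t^{\pm1}]$, whose Blanchfield form is identified with $\mathrm{Bl}$.

Two families are identified if $\mathrm{Bl}\oplus-\mathrm{Bl}'$ has a metabolizer $P$ such that, for each $(p,q)\in P$, the complexes $N_p$ and $N'_q$ agree in $L^4(\mathbb Q\Gamma,\mathbb Q\Gamma\setminus0)$ and are joined by a cobordism with these properties:

* both ends induce isomorphisms on $H_1(-;\mathbb Q)$;
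* $P$ is the kernel of the difference of the two maps on $H_1(-;\mathbb Q[t^{\pm1}])$;
* the intersection form over $\mathcal K$ is Witt trivial.

The $L$-group here consists of $\mathcal K$-acyclic Poincaré 3-complexes modulo $\mathcal K$-acyclic cobordisms. Powell uses the sum of the two maps, which amounts to negating one inclusion. The base point is the family of the unknot.

**Proof of A(4).** Given $Y$, let $N_p$ be the pushforward of $N$ along $\mathrm{Bl}(p,\cdot):H\to E$, tensored with $\mathbb Q$. By Lemmas 1 and 4 this is a family. For a knot it is, by definition, the family of Cochran–Orr–Teichner obstructions.

Given a concordance, take $P$ as in Lemma 5. For $(p,q)\in P$, push $X$ forward along $\lambda$. This gives a cobordism from $N_p$ to $N'_q$, and we have already checked the first two properties. It is $\mathcal K$-acyclic by Lemma 1(c). This gives both the third property and equality in the $L$-group. ∎

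## 6. The $\rho$-invariants

**Lemma 6.** If $B\in GL_n(\mathbb Q\Gamma)$ is Hermitian, then $\sigma^{(2)}(B)$ equals the signature of its augmentation $B_{\mathbb Q}$.

*Proof.* Since $E$ is torsion-free, its character group $\widehat E$ is compact and connected. We use the Bohr–van Kampen theorem [vK]: every continuous map $\widehat E\to S^1$ has the form $\chi\mapsto\chi(a)e^{2\pi i\psi(\chi)}$, with $\psi$ continuous and real and with $a\in E$ unique.

*Step 1: the trace as an integral.* For $\chi\in\widehat E$, represent $\Gamma$ on $\ell^2(\mathbb Z)$ by
$$t\,\delta_k=\delta_{k+1},\qquad a\,\delta_k=\chi(t^{-k}a)\delta_k\quad(a\in E).$$
Then $B$ gives self-adjoint band operators $B_\chi$ on $\ell^2(\mathbb Z;\mathbb C^n)$, strongly continuous in $\chi$. They and their inverses are uniformly bounded. Their positive spectral projections are therefore
$$\Pi_\chi=\frac1{2\pi i}\oint(z-B_\chi)^{-1}dz,$$
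for one fixed contour.

Let $\phi(\chi)$ be the trace of the $(0,0)$ block of $\Pi_\chi$. This is a continuous function. The von Neumann trace of the positive projection of $B$ is the Haar integral $\int\phi$. Indeed, the corresponding formula for polynomials in $B$ is orthogonality of characters, and it passes to uniform limits.

At $\chi=1$, the Fourier transform turns $B_\chi$ into a loop of invertible Hermitian matrices through $B_{\mathbb Q}$. So $\phi(1)$ is the number of positive eigenvalues of $B_{\mathbb Q}$. It remains to prove that $\int\phi=\phi(1)$.

*Step 2: a determinant.* Let $h_k$ be the projection onto the coordinates $\ge k$, and put $C_k(\chi)=h_k\Pi_\chi h_k$. The commutator $[B_\chi,h_0]$ is supported in a fixed finite block and is continuous in $\chi$. The identity
$$[(z-B_\chi)^{-1},h_0]=(z-B_\chi)^{-1}[B_\chi,h_0](z-B_\chi)^{-1}$$
shows that $[\Pi_\chi,h_0]$ is trace class and continuous in trace norm. The same then holds for
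$$C_0-C_0^2=h_0\Pi_\chi[\Pi_\chi,h_0]h_0.$$
It also holds for $e^{2\pi iC_0}-1$, because $(e^{2\pi ix}-1)/(x-x^2)$ is entire. So the Fredholm determinant
$$u(\chi)=\det e^{2\pi iC_0(\chi)}$$
is a continuous map $\widehat E\to S^1$.

*Step 3: shifting by one.* Put $\chi'=\chi\circ t^{-1}$. The shift conjugates $C_1(\chi)$ to $C_0(\chi')$. The difference $C_0(\chi)-C_1(\chi)$ has finite rank and trace $\phi(\chi)$. The standard identity $\det(e^Xe^{-Y})=e^{\operatorname{tr}(X-Y)}$, valid when $X-Y$ is trace class, gives
$$u(\chi)/u(\chi')=e^{2\pi i\phi(\chi)}.$$

Write $u(\chi)=\chi(a)e^{2\pi i\psi(\chi)}$. Uniqueness in the Bohr–van Kampen theorem forces $a-t^{-1}a=0$. Hence the continuous function
$$\phi(\chi)-\psi(\chi)+\psi(\chi')$$
is integer-valued, and so constant. Its integral is $\int\phi$, since $\chi\mapsto\chi'$ preserves Haar measure. Its value at $1$ is $\phi(1)$. ∎

**Proof of A(5).** Whenever $N_p$ bounds a Poincaré pair $X$ over $\mathbb Q\Gamma$, define
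$$\rho(N_p)=\sigma^{(2)}(X_{\mathcal K})-\sigma(X_{\mathbb Q}),$$
using the intersection forms on $H_2$. This is Powell's definition, without his extra hypotheses on $X$. We must show that it is independent of $X$.

Two choices glue to a Poincaré complex, and both signatures add by Novikov additivity. By (F2), it suffices to show that the two signatures agree on a nonsingular form $b$ on a projective module $M$. Choose $M'$ with $M\oplus M'$ free of finite rank. Since $M\cong M^*$, the sum of $b\oplus b$ and the hyperbolic form on $M'\oplus M'^*$ is a form on a free module. Lemma 6 applies to it.

Now suppose $[Y]=0$. Take a concordance $V$ from $Y$ to $U$, and the metabolizer $P\subset\mathbb QH$ of Lemma 5. For $p\in P$, the pushforward of $V$ along $\lambda$ has boundary $N_p$. Its second homology vanishes over $\mathbb Q$, and over $\mathcal K$ by Lemma 1(c). So $\rho(N_p)=0$. ∎

## 7. The kernel and the cokernel

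Let $C$ be a homology circle over $R_L$. The augmentation of $D$ extends uniquely to a chain map $C\to\mathbb Z$, because $H^0(C_{\mathbb Z})\cong H^0(D_{\mathbb Z})$. This lifts, uniquely up to homotopy, to a map from $C$ to a free $R_L$-resolution of $\mathbb Z$. Applying $A$ gives
$$\kappa_C:A(C)\to H_1(\langle t\rangle\ltimes L;\Lambda)=H_1(L;\mathbb Z)=L.$$
By uniqueness, $\kappa$ is natural for maps of complexes under $D$. Pushing forward along $\alpha:L\to L'$ replaces $\kappa_C$ by $\alpha\kappa_C$.

An algebraic knot therefore carries an endomorphism $e_Y=\kappa_Y\xi$ of $H$. For a knot exterior, $e_Y=1$ by the Hurewicz theorem. For a concordance, naturality gives $(\kappa_V\xi_V)i=ie_Y$, and likewise for $i'$. Hence *the metabolizer $P$ of Lemma 5 is invariant under $e_Y\oplus e_{Y'}$.*

Let $sY$ be the pushforward of $Y$ along the zero map $H\to H$, with the same $\xi$. It is an algebraic knot with the same Blanchfield form as $Y$, and $e_{sY}=0$. The operation $s$ respects sums, and it can be applied to concordances too. So it is an endomorphism of $\mathcal{AC}_2$.

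**Lemma 7.** If $[Y_K]=s[Y_J]$ for knots $K$ and $J$, then both knots are zero in $\mathcal{AC}_1$.

*Proof.* The metabolizer $P$ is invariant under $(p,q)\mapsto(p,0)$. So $P=P_1\oplus P_2$, and $P=P^\perp$ says that each summand is a metabolizer. Apply Lemma 4. ∎

**Proof of A(6) and Theorem B.** Consider the homomorphisms
$$\mathcal C\to\ker(\mathcal{AC}_2\to\mathcal{AC}_1),\qquad K\mapsto[Y_K]-s[Y_K],$$
$$\mathcal C\to\operatorname{coker}(\mathcal C\to\mathcal{AC}_2),\qquad K\mapsto s[Y_K].$$
By Lemma 7, a knot killed by either map is zero in $\mathcal{AC}_1$. So both maps are injective on the subgroup $\mathbb Z^\infty\oplus(\mathbb Z/2)^\infty$ of (F5). ∎

**Remark 1.** These kernel elements are not classes of knots. Algebraically slice knots are detected by A(5), as in [P1]. Indeed, if $[Y_K]=0$, then the Cheeger–Gromov invariants of $M_K$ vanish for all $p\in P$.

To see this, note that the map from the chains of $M_K$ to a $\mathbb Z\Gamma$-resolution of $\mathbb Z$ factors through the homology circle $\lambda_*V$. So $[M_K]=0$ in $H_3(\Gamma)=\Omega_3(B\Gamma)$, and $M_K$ bounds a 4-manifold over $\Gamma$. The signature defect of this manifold is the Cheeger–Gromov invariant [COT, §5], and it equals $\rho(N_p)=0$.

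**Remark 2.** Powell does not say explicitly that equivalences of triads fix the boundary model, but his sum requires some such convention. Otherwise multiplication by $-1$ would identify $\xi$ with $-\xi$. Making this change in one summand of $Y_K\#Y_K$ turns $e=1\oplus1$ into $1\oplus-1$, whereas an equivalence can change $e$ only by conjugation and an overall sign.
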